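\documentclass[a4paper,12pt]{article}
\usepackage{jcappub}
\usepackage{bm,amsmath,amssymb}

\title{NANOGrav 15-year signal and LIGO-Virgo primordial black holes from a rippled Higgs kinetic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that Higgs inflation with a noncanonical kinetic term can account for the NANOGrav 15-year signal without overproducing primordial black holes. Massless singlets modulate the kinetic term and make the curvature perturbation locally a sum of two plane waves. Such a pattern induces exactly half the gravitational wave energy of a Gaussian field with the same spectrum, while its translational symmetry forbids apparent horizons at any amplitude. The induced spectrum has two parameters and follows the NANOGrav median power law to about $25\%$ in the five lowest frequency bins. We estimate that the rare regions where the symmetry fails would not exceed the dark matter density even if all of them collapsed, so overproduction is avoided whatever the collapse threshold. The same kinetic term yields black holes of $30M_\odot$, with an abundance that can be set independently of the signal. The Higgs self-coupling keeps its standard model value.}

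\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The 15-year data set of the North American Nanohertz Observatory for Gravitational Waves (NANOGrav) shows evidence for the angular correlations of a stochastic gravitational wave (GW) background \cite{NG15}. A power-law fit gives the strain amplitude $6.4^{+4.2}_{-2.7}\times10^{-15}$ at $f_\text{yr}=1\,\text{yr}^{-1}$ and the timing-residual index $3.2\pm0.6$. The median values correspond to
\begin{equation}\label{ng}
\Omega_\text{GW}h^2=2.58\times10^{-8}\,(f/f_\text{yr})^{1.8}.
\end{equation}

Scalar induced gravitational waves (SIGWs) fit this spectrum well \cite{NGnew}. The perturbations that source them enter the horizon when it contains roughly a stellar mass, so they could also form the primordial black holes (PBHs) proposed as sources of LIGO-Virgo events \cite{Bird,Sasaki}. However, Gaussian perturbations that are large enough to give Eq.~\eqref{ng} tend to form more PBHs than there is dark matter \cite{Franciolini}.

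Several remedies are known. The abundance is lowered by negative non-Gaussianity \cite{Franciolini}, in particular by a negative $\chi^2$ field with a narrow spectrum \cite{ZhangHuang}, and by a stiff equation of state \cite{Harigaya}. Third-order GWs reduce the tension without removing it \cite{Zhao}. The shape of the spectrum also matters \cite{Yu}, and some single-field models are reported to reach the data \cite{WangZhou,ZhangYu}. In these approaches the dangerous peaks are made rare, and their abundance depends exponentially on a collapse threshold and on the prescription for counting them.

A peak in the kinetic function of the inflaton enhances the small-scale perturbations \cite{Lin,YiGong}. With this mechanism, Yi and Zhu obtained both the NANOGrav 12.5-year signal and PBHs of $30M_\odot$ from the Higgs potential \cite{YiZhu}. Their spectrum obeys $\mathcal P_\zeta\le4.6\times10^{-3}$, which implies $\Omega_\text{GW}h^2\lesssim4\times10^{-10}$, about eight times below Eq.~\eqref{ng} at $10$ nHz. The model needs the self-coupling $\lambda\sim10^{-9}$, and its tensor-to-scalar ratio $r=0.039$ exceeds the later limit $0.036$ \cite{BK}. A subsequent Higgs model addresses the 15-year data with PBHs of planetary mass \cite{YiYou}.

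In this paper we prevent collapse through the geometry of the perturbations. A black hole requires compression along all three directions, as expressed by the hoop conjecture \cite{Thorne}, whereas two crossing sound waves already radiate GWs. We build a Higgs model whose curvature perturbation is statistically isotropic but locally independent of one coordinate, and we obtain its SIGW spectrum without expanding in the non-Gaussianity. The price is three singlet fields, which appear only in kinetic terms.

Some of the ingredients are known. Kinetic functions have been used to reconcile Higgs inflation with the physical self-coupling \cite{Nakayama} and to amplify spectator fields \cite{Cai,PiSasaki}. Rapidly oscillating functions of a Gaussian field occur for axions and in preheating \cite{Kofman,Bond,Suyama}. The obstruction that a symmetry poses to horizons comes from mathematical relativity \cite{Ida,AMS,Booth}. To our knowledge, the locally two-dimensional mechanism and its GW spectrum are new.

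Section 2 collects the results on PBHs and SIGWs that we use. In Section 3 we construct the model and derive its PBHs and SIGWs. Section 4 contains our conclusions.

\section{PBH formation and scalar induced GWs}

We set $8\pi G=1$. A spherical superhorizon perturbation $\zeta(r)$ in radiation has the comoving areal radius $R=re^{\zeta}$ and the compaction function \cite{Shibata,Musco}
\begin{equation}
\mathcal C=\frac23\left[1-(1+r\zeta')^2\right].
\end{equation}
Let $\mathcal C$ peak at $r_m$, and let $R_m=R(r_m)$. The thresholds found in simulations are well described by the criterion \cite{EGS}
\begin{equation}\label{egs}
\bar{\mathcal C}\equiv\frac{3}{R_m^3}\int_0^{R_m}\mathcal C\,R^2dR\ge\frac25 ,
\end{equation}
although it is less accurate for profiles with a central underdensity \cite{ETYY}. For $\zeta=\mu e^{-r^2/r_m^2}$ the threshold is $\mu_c\simeq0.80$, or $\mathcal C_c\simeq0.55$ \cite{Musco}, and the PBH mass is \cite{Young}
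\begin{equation}\label{mass}
M\simeq4M_H(R_m)\left[\mathcal C(r_m)-\mathcal C_c\right]^{0.36},\qquad
M_H(R)\simeq17M_\odot\left(\frac{R}{10^{-6}\,\text{Mpc}}\right)^2 .
\end{equation}
Consider an isotropic Gaussian field with $\langle\theta^2\rangle=\sigma^2$ and $\langle\partial_a\theta\,\partial_b\theta\rangle=q^2\delta_{ab}$. For $\nu\gg1$, its peaks above $\nu\sigma$ have the number density and central profile \cite{BBKS}
\begin{equation}\label{peaks}
n_\text{pk}\simeq\frac{q^3}{4\pi^2\sigma^3}\,\nu^2e^{-\nu^2/2},\qquad
\theta(r)\simeq\theta(0)-\frac{\nu q^2r^2}{2\sigma}.
\end{equation}
PBHs with comoving number density $n_\text{PBH}$ make up the fraction $f_\text{PBH}=n_\text{PBH}M/\rho_\text{DM}$ of the dark matter, where $\rho_\text{DM}=3.3\times10^{10}M_\odot\,\text{Mpc}^{-3}$.

Without spherical symmetry, a black hole is identified by its apparent horizon. This is a stable marginally outer trapped surface (MOTS), a closed surface whose outgoing null expansion $\Theta_+$ vanishes. We need three theorems on smooth initial data.
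\begin{enumerate}
\item[(a)] A normal displacement $\psi$ of a connected MOTS changes $\Theta_+$ by $L\psi$, where $L$ is elliptic. The eigenvalue $\lambda_1$ of $L$ with the smallest real part is real and simple, and it has a positive eigenfunction. Stability means $\lambda_1\ge0$ \cite{AMS}.
\item[(b)] If the energy and momentum densities obey $\rho>|\bm j|$, a connected stable MOTS is a topological sphere \cite{Galloway}.
\item[(c)] A compact region with $\Theta_+<0$ on its inner boundary and $\Theta_+>0$ on its outer boundary contains a smooth embedded stable MOTS \cite{AM}.
\end{enumerate}

We turn to the SIGWs. In the Newtonian gauge, with $h_{ab}/2$ the tensor part of the metric, the second-order equation during radiation domination is \cite{Ananda,Baumann}
\begin{equation}\label{heq}
h_{ab}''+\frac2\eta h_{ab}'-\nabla^2h_{ab}
=4\left[2\partial_a\Phi\,\partial_b\Phi+\partial_a(\Phi+\eta\Phi')\,\partial_b(\Phi+\eta\Phi')\right]^\text{TT}.
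\end{equation}
Here $\eta$ is the conformal time and TT denotes the transverse traceless part. The Bardeen potential is
\begin{equation}\label{transfer}
\Phi_{\bm k}=\frac23W(k\eta/\sqrt3)\,\zeta_{\bm k},\qquad W(x)=3\,\frac{\sin x-x\cos x}{x^3}.
\end{equation}
For Gaussian $\zeta$, the energy density at $k\eta\gg1$ is \cite{Kohri,Espinosa}
\begin{equation}\label{gauss}
\Omega_G(k)=\int_0^\infty dv\int_{|1-v|}^{1+v}du\,\mathcal T(u,v)\,\mathcal P_\zeta(uk)\,\mathcal P_\zeta(vk).
\end{equation}
In terms of $y=(u^2+v^2-3)/(2uv)$, the kernel reads
\begin{gather}
\mathcal T=\frac34\left[1-\frac{(u^2+v^2-1)^2}{4u^2v^2}\right]^2\mathcal I(y),\\
\mathcal I(y)=y^2\left(y\ln\left|\frac{1+y}{1-y}\right|-2\right)^2+\pi^2y^4\,\bm 1_{y>-1}.
\end{gather}
It is nonnegative, and its integral is $\iint\mathcal T\,du\,dv=0.822$ \cite{Kohri}. An energy fraction $\Omega$ produced in the radiation era becomes today
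\begin{equation}\label{today}
\Omega_\text{GW}h^2=4.18\times10^{-5}\,c_g\,\Omega,\qquad c_g\simeq0.387\,(g_*/106.75)^{-1/3}.
\end{equation}
We use $c_g=0.55$, which is appropriate near $4$ nHz.

\section{The model and results}

Let $\phi$ be the Higgs field in the unitary gauge, and let $\theta_1,\theta_2,\theta_3$ be real massless singlets. The action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12K(\phi,\theta)(\partial\phi)^2-\frac12\sum_{i=1}^3J_i(\phi)(\partial\theta_i)^2-V(\phi)\right],
\end{equation}
where $V=\lambda\phi^4/4$ is the only potential. The model of Ref.~\cite{YiZhu} has this form without the singlets. We will choose $K$ and $J_i$ so that the $\theta_i$ are independent Gaussian fields with a large variance $\sigma^2$, and the small-scale curvature perturbation is, up to a constant,
\begin{equation}\label{zeta}
\zeta=F(\theta)\equiv b\cos\theta_1+b\cos\theta_2+Z(\theta_3).
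\end{equation}
We call the first two terms the ripples. They generate the SIGWs. The last term is
\begin{equation}\label{Z}
Z=\mu_c\exp\left[\frac\nu5\left(\frac{\theta_3}{\sigma}-\nu\right)\right],
\end{equation}
levelled off smoothly as it approaches $2$. It generates the stellar-mass PBHs. Our benchmark is
\begin{equation}\label{bench}
b=0.22,\qquad\sigma=10^6,\qquad\nu=7.2 .
\end{equation}

At fixed $\theta$ the background can be solved by the Hamilton-Jacobi method \cite{Salopek}. Given a function $0<\epsilon(\phi,\theta)<3$, define
\begin{equation}\label{K}
H^2=\frac{V}{3-\epsilon},\qquad K=\frac2\epsilon\,(\partial_\phi\ln H)^2 ,
\end{equation}
and suppose that $\partial_\phi H>0$. Then $K>0$, and $\dot\phi=-2\partial_\phi H/K$ gives
\begin{equation}
\dot H=-\frac12K\dot\phi^2=-\epsilon H^2,\qquad3H^2=\frac12K\dot\phi^2+V .
\end{equation}
These are the exact background equations. We may therefore specify the history of $\epsilon$ and read off $K$.

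Write $\mathcal H=aH$. Initially $\epsilon$ does not depend on $\theta$, and we take
\begin{equation}\label{eps}
\epsilon=\epsilon_*\left[(\mathcal H/k_*)^{1-n_s}+(\mathcal H/k_1)^4\right],
\end{equation}
with $\epsilon_*=10^{-33}$, $k_*=0.05\,\text{Mpc}^{-1}$ and $k_1=30\,\text{Mpc}^{-1}$. It then levels off smoothly at $\epsilon_1=10^{-22}$. On the scales of the cosmic microwave background (CMB) this is slow-roll inflation with a negligible $r$. The tilt $n_s$ is an input, so either the Planck or the ACT value can be used \cite{Planck,ACT}. The amplitude $H^2/(8\pi^2\epsilon_*)=2.1\times10^{-9}$ gives
\begin{equation}
H^2=1.66\times10^{-40},\qquad V^{1/4}=3.6\times10^8\,\text{GeV},\qquad\phi\simeq1.6\times10^9\,\text{GeV}.
\end{equation}
Here we used $\lambda\simeq0.01$, the approximate running coupling of the standard model at this field value, which lies below the instability scale \cite{Buttazzo}. Since $\epsilon$ grows, the fluctuations of $\phi$ itself remain small on short scales.

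The singlets enter $K$ only in a window that opens at $\mathcal H=10^{12}\,\text{Mpc}^{-1}$. Parametrize the window by $0\le n\le3$, where $dn=-d\ln V/(2\epsilon_1)$, and set
\begin{equation}\label{window}
\epsilon(\phi,\theta)=\frac{\epsilon_1}{1+B(n)F(\theta)} .
\end{equation}
The function $B$ is a smooth bump supported inside the window, with $\int B\,dn=1$, $0\le B\le1$ and $|B'|\le1$. As $-0.44\le F\le2.44$, we have $|\partial_n\epsilon|\le2.44\,\epsilon_1$. Hence
\begin{equation}
-\partial_n\ln H=\epsilon_1-\frac{\partial_n\epsilon}{2(3-\epsilon)}>0,
\end{equation}
as Eq.~\eqref{K} requires. The number of $e$-folds spent in the window is
\begin{equation}
N=-\int\frac{d\ln H}{\epsilon}=\int_0^3(1+BF)\,dn-\int\frac{d\epsilon}{2\epsilon(3-\epsilon)}=3+F(\theta).
\end{equation}
The last integral vanishes because $\epsilon=\epsilon_1$ at both ends. The $\delta N$ formula \cite{Salopek,Lyth} now gives Eq.~\eqref{zeta}, to all orders in $F$, provided that the singlets are frozen. After the window $\epsilon$ grows to unity by $\mathcal H\simeq2\times10^{15}\,\text{Mpc}^{-1}$, which is the end of inflation for prompt reheating. At smaller field values $K$ is continued smoothly to $1$.

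Next we generate the singlet fluctuations. The modes $z\theta_k$, with $z=a\sqrt J$, obey $(z\theta_k)''+(k^2-z''/z)z\theta_k=0$ in the conformal time $\tau=-1/\mathcal H$. For each singlet we choose $J$ so that along the background
\begin{equation}\label{z}
z=z_0P_4(\coth\xi),\qquad\xi=-m\tau,
\end{equation}
where $P_4$ is the Legendre polynomial. Legendre's equation gives the P\"oschl-Teller form $z''/z=20m^2/\sinh^2\xi$, and the vacuum mode is
\begin{equation}
z\theta_k=\frac{1}{\sqrt{2k}}\,D_4D_3D_2D_1\,e^{ik\xi/m},\qquad D_l=\frac{-\partial_\xi+l\coth\xi}{l-ik/m}.
\end{equation}
As $\xi\to0$ the numerators produce $105\,\xi^{-4}$, while $z\to105z_0\xi^{-4}/4!$. The frozen spectrum is therefore
\begin{equation}\label{ptheta}
\mathcal P_\theta(k)=\frac{k^2}{4\pi^2z_0^2}\prod_{l=1}^4\frac{l^2m^2}{k^2+l^2m^2}.
\end{equation}
For $j=0,1,2$, partial fractions give its moments,
\begin{equation}
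\int\frac{dk}{k}k^{2j}\mathcal P_\theta=\frac{72\,m^{2j+2}}{\pi^2z_0^2}I_j,\qquad I_j=-\sum_{l=1}^4a_l(-l^2)^j\ln l^2,
\end{equation}
where $a_l=1/360,\,-1/180,\,1/280,\,-1/1260$. Thus $I_0=2.055\times10^{-3}$, $I_1=4.611\times10^{-3}$ and $I_2=5.092\times10^{-2}$. The variance, the gradient $q$ and the second derivative $\kappa=\langle(\partial_x^2\theta)^2\rangle^{1/2}$ satisfy
\begin{equation}\label{moments}
\sigma^2=0.0150\,\frac{m^2}{z_0^2},\qquad q=0.865\,\sigma m,\qquad\kappa=2.98\,\frac{q^2}{\sigma}.
\end{equation}
We fix each $z_0$ by $\sigma=10^6$ and take
\begin{equation}\label{ms}
m_1=m_2=11.8\,\text{Mpc}^{-1},\qquad m_3=6.1\times10^5\,\text{Mpc}^{-1}.
\end{equation}
From now on $q=1.02\times10^7\,\text{Mpc}^{-1}$ and $\kappa$ refer to $\theta_1$ and $\theta_2$. The ripples are far outside the horizon during the window, as the $\delta N$ formula requires.

We follow Eq.~\eqref{z} until $\mathcal H=10^3m_i$, then let $J_i$ grow as $a^2$ until the window, and keep it constant afterwards. This alters Eq.~\eqref{ptheta} only for $k\gtrsim10^3m_i$. Those modes contribute about $10^{-2}$ to $\theta_i$, and we neglect them.

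Three conditions remain to be checked. First, the singlets must not disturb the Higgs field. For $m_i\ll\mathcal H\le10^3m_i$ we have $J_i=0.287H^2\sigma^{-2}(\mathcal H/m_i)^6$, so the gradient energy is $\rho_i=0.32H^4(\mathcal H/m_i)^4$. It does not grow afterwards. The energy exchanged with $\phi$ per $e$-fold is $\rho_i\,d\ln J_i/dN\le6\rho_i$, to be compared with $6\epsilon H^2$. Equations \eqref{eps} and \eqref{ms} give $\rho_i/(\epsilon H^2)<3\times10^{-6}$, so the induced $\delta N$ is of order $10^{-5}$ and lies at $k\gtrsim m_1$.

Second, the singlets must stay frozen in the window. Their equation there is $J_i(\ddot\theta_i+3H\dot\theta_i)=\epsilon H^2\partial_{\theta_i}\ln K$. The phases $\theta_{1,2}$ move by an amount of order $\epsilon_1/J_1\simeq3\times10^{-4}$. The exponent in Eq.~\eqref{Z} moves by an amount of order $\epsilon_1\nu^2/(25\sigma^2J_3)\simeq2\times10^{-6}$.

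Third, the singlets must carry little energy after inflation. Their share at horizon reentry is of order $J_i\sigma^2\lesssim3\times10^{-7}$. All three effects are negligible.

\subsection{The results for the PBHs}

Since $\kappa\ll q^2$, the phases $\theta_{1,2}$ are linear over many wavelengths. Around a typical point the ripples take the form
\begin{equation}\label{plane}
\bar\zeta(\bm x)=b\cos(\alpha_1+\bm p_1\cdot\bm x)+b\cos(\alpha_2+\bm p_2\cdot\bm x),\qquad\bm p_i=\nabla\theta_i(0).
\end{equation}
This is constant along a direction orthogonal to $\bm p_1$ and $\bm p_2$, which we call $x^3$. The growing-mode initial data are determined by $\bar\zeta$, so the nonlinear solution inherits the Killing vector $\partial_3$. Any fluid whose pressure is smaller in magnitude than its energy density obeys $\rho>|\bm j|$, including the plasma at the QCD crossover. The following statement then applies, whatever the value of $b$.

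\medskip
\noindent\emph{A smooth slice $\mathbb R^3$ that is invariant under $\partial_3$ and obeys $\rho>|\bm j|$ contains no closed stable MOTS, even after a periodic identification of $x^3$. Moreover, let $D$ be a disc such that the cylinder $\partial D\times\mathbb R$ has $\Theta_+>0$. Then no compact region inside this cylinder has $\Theta_+<0$ on its boundary.}
\medskip

The proof uses the symmetry argument of Refs.~\cite{AMS,Booth}. Let $\Sigma$ be a connected closed stable MOTS, and let $\psi$ be the normal component of $\partial_3$ on it. Translations preserve $\Theta_+=0$, so $L\psi=0$. A closed embedded surface in $\mathbb R^3$ or $\mathbb R^2\times S^1$ bounds a compact region, and a Killing vector has no divergence, so $\int_\Sigma\psi=0$. If $\psi$ did not vanish identically, zero would be an eigenvalue of $L$. By (a) it would equal $\lambda_1$, and $\psi$ would have one sign, which is impossible. Thus $\partial_3$ is a nowhere vanishing tangent field on $\Sigma$. A sphere has no such field, and this contradicts (b).

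For the second part, suppose that such a region exists. Identify $x^3$ with a period longer than the region, and apply (c) between the region and $\partial D\times S^1$. This yields a closed stable MOTS, which we have just excluded. The proof is complete.

The periodic case rules out black strings as well as black holes. The linear criterion of Ref.~\cite{YiZhu} gives an independent check. There a plane wave contributes at most $\frac49b\max_x|x^2W(x)W(x/\sqrt3)|=1.12\,b$ to the smoothed density contrast. Two waves give at most $0.49$, below the threshold $0.51$.

At finite $\sigma$ the symmetry is approximate, and our treatment of its failure is an order-of-magnitude estimate. A ripple with local wavenumber $p$ could collapse at $\eta\sim1/p$. Later it is a sound wave whose potential decays as $\eta^{-2}$. Across the horizon at $\eta\sim1/p$, its phase departs from a linear function by about $\kappa/p^2$. Equation \eqref{plane} therefore fails only near the critical points of the phases. We define these zones by $p^2<2\pi\kappa$, and their radius is $R_c=\sqrt{2\pi/\kappa}$. Since $p$ has a Maxwell distribution, the zones of one phase fill the volume fraction
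\begin{equation}
\beta_c\simeq\frac13\sqrt{\frac2\pi}\left(\frac{2\pi\kappa}{q^2}\right)^{3/2}=2.2\times10^{-8}\,\sigma_6^{-3/2},
\end{equation}
where $\sigma_6=\sigma/10^6$ and $q$ is held fixed. Nonlinear evolution also produces beats with the phases $l\theta_1+l'\theta_2$, whose zones fill the fraction $\beta_c(l^2+l'^2)^{-3/2}$. The sum over all nonzero integer pairs, up to sign, is less than $5\beta_c$.

A zone has $R_c=1.4\times10^{-4}\sigma_6^{1/2}\,\text{Mpc}$ and the horizon mass $3\times10^5\sigma_6M_\odot$. If a volume fraction $\beta$ collapses on this scale, then
\begin{equation}
f_\text{PBH}\sim\frac{3\beta M_H(R_c)}{4\pi R_c^3\rho_\text{DM}}=9\times10^5\,\beta\,\sigma_6^{-1/2}.
\end{equation}
Even if every zone collapses, we find
\begin{equation}\label{worst}
f_\text{PBH}^\text{zones}\lesssim0.1\,\sigma_6^{-2}.
\end{equation}
No threshold enters this estimate. It vanishes as $\sigma\to\infty$, while the SIGWs tend to a nonzero limit, as we show in the next subsection.

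Most zones should not collapse, because one ripple varies by only $2b=0.44$. Indeed, for every profile with $R$ increasing on $[0,r_m]$, the criterion \eqref{egs} implies
\begin{equation}\label{osc}
\sup_{r<r_m}\zeta(r)-\zeta(r_m)\ge\Delta_c\equiv\frac1{s_0}-1+\ln s_0=0.47,
\end{equation}
where $s_0=0.4329$ solves $3s_0^2-2s_0^3=2/5$.

To prove this, put $t=\ln(R_m/R)$, $s=1+r\zeta'$ and $G(t)=\zeta-\zeta(r_m)$. Then
\begin{equation}
G'=\frac1s-1,\qquad\bar{\mathcal C}=2\int_0^\infty(1-s^2)e^{-3t}dt .
\end{equation}
The profile $s_*=\min(s_0e^t,1)$ has $\bar{\mathcal C}=\frac23(1-3s_0^2+2s_0^3)=2/5$ and $G_*(\infty)=\Delta_c$. The quantity $1-s^2=1-(1+G')^{-2}$ is concave in $G'$, with slope $2s^3$, so it lies below its tangent at $G_*'$. With $\omega=s_*^3e^{-3t}=\min(s_0^3,e^{-3t})$, this gives
\begin{equation}
\bar{\mathcal C}-\frac25\le4\int_0^\infty\omega\,(G'-G_*')\,dt
=4\int_0^\infty(-\omega')G\,dt-4s_0^3\Delta_c\le4s_0^3(\sup G-\Delta_c).
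\end{equation}
Equation \eqref{osc} follows, and $s_*$ shows that the constant is optimal.

Suppose that this minimum variation is also necessary for the profiles that Eq.~\eqref{egs} does not cover. Then neither a single ripple nor a beat, whose amplitude is of order $b^2$, can collapse. Both gradients must be small at the same place, and by independence $\beta\lesssim\beta_c^2$. Under this assumption,
\begin{equation}\label{best}
f_\text{PBH}^\text{zones}\lesssim4\times10^{-10}\,\sigma_6^{-7/2}.
\end{equation}
The CMB accretion limit on heavy PBHs reaches $3\times10^{-9}$ \cite{Serpico}. At the benchmark, Eq.~\eqref{worst} suffices to avoid overproduction, while this much stronger limit requires Eq.~\eqref{best}.

The stellar-mass PBHs form at the high peaks of $\theta_3$. By Eqs.~\eqref{peaks} and \eqref{Z}, a peak of height $\nu'\sigma$ close to $\nu\sigma$ produces
\begin{equation}
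\zeta=\mu e^{-r^2/r_m^2},\qquad\mu=\mu_ce^{\nu(\nu'-\nu)/5},\qquad r_m=\frac{\sqrt{10}}{0.865\,\nu m_3}=8.3\times10^{-7}\,\text{Mpc}.
\end{equation}
It collapses when $\nu'>\nu$, so $n_\text{PBH}=1.1\times10^6\,\text{Mpc}^{-3}$. The fraction of these peaks with amplitude above $\mu$ is $e^{-\nu(\nu'-\nu)}=(\mu/\mu_c)^{-5}$. The median amplitude is $\mu=0.92$, for which $\mathcal C(r_m)-\mathcal C_c=0.043$ and $R_m^2=1.97r_m^2$. Equation \eqref{mass} gives
\begin{equation}\label{ligo}
M\simeq30M_\odot,\qquad f_\text{PBH}\simeq10^{-3}.
\end{equation}
This is comparable to the population that Ref.~\cite{YiZhu} associates with the LIGO-Virgo events.

These values hold at leading order in $1/\nu$, and corrections can be absorbed in $m_3$ and $\nu$. The ripples typically have $p\,r_m\simeq14$ and enter the horizon well before these peaks do. Even a shift of the threshold by $b$ would change $n_\text{PBH}$ only by a factor of five. Raising $\nu$ by $0.3$ lowers the abundance by about a decade, so the current merger limits \cite{O4} can be met without changing the ripples.

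\subsection{The SIGWs and the NANOGrav data}

The ripples are strongly non-Gaussian, so Eq.~\eqref{gauss} does not apply to them directly. Nevertheless, their SIGWs are determined by the following statement.

\medskip
\noindent\emph{Let $\zeta=b\cos\theta_1+b\cos\theta_2$. At any time and in any frequency band, the energy induced through Eq.~\eqref{heq} is at least half that of a Gaussian field with the same power spectrum. As $\sigma\to\infty$ at fixed $q$, it converges to exactly half that of a Gaussian field with}
\begin{equation}\label{maxwell}
\mathcal P_\zeta(k)=b^2\sqrt{\frac2\pi}\,\frac{k^3}{q^3}\,e^{-k^2/2q^2}.
\end{equation}

For the proof we work in position space. By Eq.~\eqref{transfer}, $\Phi$ is $2/3$ of the average of $\zeta$ over a ball of radius $\eta/\sqrt3$. Since $W+xW'=3\sin x/x-2W$, the field $\Phi+\eta\Phi'$ is a combination of ball and sphere averages. Select the band with a smooth filter that has compact support in $k>0$. The product of this filter, the TT projector and the Green function $\eta'\sin[k(\eta-\eta')]/(k\eta)$ is smooth and compactly supported in $\bm k$. Its position-space kernel is therefore integrable, uniformly for $0<\eta'<\eta$. The same holds for the derivatives of the wave. The energy in the band can thus be written as
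\begin{equation}\label{bilinear}
E=\langle|Q[\zeta,\zeta]|^2\rangle,\qquad Q[X,Y]=\int d\mathcal M^{ab}(\bm x,\bm x')\,\partial_aX(\bm x)\,\partial_bY(\bm x'),
\end{equation}
where $Q$ is symmetric and $\mathcal M$ is a finite tensor-valued measure independent of $\sigma$.

Put $X=b\cos\theta_1$ and $Y=b\cos\theta_2$, so that
\begin{equation}
Q[\zeta,\zeta]=Q[X,X]+2Q[X,Y]+Q[Y,Y].
\end{equation}
The fields $X$ and $Y$ are independent, and their gradients have zero mean. Also $\langle Q[X,X]\rangle=\langle Q[Y,Y]\rangle=0$, because the filter removes a constant source. The three terms are therefore uncorrelated.

Let $\hat Q$ be the Fourier kernel of $Q$, and let $d\Pi$ be the spectral measure of $\zeta$. For a Gaussian field, Wick's theorem gives $E_G=2\iint|\hat Q|^2d\Pi\,d\Pi$. Each of $X$ and $Y$ has the spectral measure $d\Pi/2$, so independence alone gives $\langle|2Q[X,Y]|^2\rangle=\iint|\hat Q|^2d\Pi\,d\Pi$. Hence
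\begin{equation}\label{half}
E=\frac12E_G+2\langle|Q[X,X]|^2\rangle\ge\frac12E_G .
\end{equation}

For the limit, Eq.~\eqref{ptheta} lets us write $\theta_1(\bm x)=\sigma g(\bm x/\sigma)$. Here $g$ is a fixed Gaussian field whose gradient is continuous in mean square. Define $\bm p=\nabla g(0)$ and $\bar X=b\cos[\theta_1(0)+\bm p\cdot\bm x]$. Then
\begin{equation}
|\nabla X-\nabla\bar X|\le b\,|\nabla g(\bm x/\sigma)-\bm p|+b\,|\bm p|\min\left\{2,\;|\bm x|\int_0^1|\nabla g(t\bm x/\sigma)-\bm p|\,dt\right\}.
\end{equation}
Gaussian variables that converge in mean square converge in every moment. The fourth moment of the right-hand side therefore tends to zero at each $\bm x$, and it is bounded uniformly in $\bm x$ and $\sigma$. The same is true for $Y$. By H\"older's inequality and dominated convergence in Eq.~\eqref{bilinear}, we may replace $\zeta$ by the field $\bar\zeta$ of Eq.~\eqref{plane}.

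The phases $\alpha_i=\theta_i(0)$ are independent of the $\bm p_i$, and they become uniform modulo $2\pi$. In the limit, $\bar\zeta$ is a homogeneous field with variance $b^2$ and Gaussian wavevectors, so its spectrum is Eq.~\eqref{maxwell}. Equation \eqref{half} applies to it as well. The source of a single plane wave is proportional to $p_ap_b$ and has the wavevectors $0$ and $\pm2\bm p$. The filter removes the first and the TT projector removes the others. Thus $Q[\bar X,\bar X]=0$, which completes the proof.

The benchmark is close to this limit. The waves considered below have $k\ge q/8$ and are mostly emitted before $\eta\sim10/k$, when the phase error is $\kappa\eta^2\lesssim0.02$. The term $Z$ can be neglected in Eq.~\eqref{bilinear}, since the $L^4$ norm of its gradient is about $10^{-3}$ times that of a ripple. The vectors $\bm p_i$ change over distances of order $1/m_1\sim0.1$ Mpc, so the observed background is isotropic.

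Inserting Eq.~\eqref{maxwell} into Eq.~\eqref{gauss}, we obtain the late-time spectrum
\begin{equation}\label{U}
\Omega(k)=\frac{b^4}{2}\,U\!\left(\frac kq\right),\qquad
U(x)=\frac{2x^6}{\pi}\iint du\,dv\,\mathcal T\,u^3v^3e^{-x^2(u^2+v^2)/2}.
\end{equation}
It depends on the singlet spectrum only through $q$.

To evaluate $U$, use $w=u^2+v^2$ and $d=u-v$, for which $du\,dv=dw\,dd/(2\sqrt{2w-d^2})$. Then
\begin{equation}\label{UJ}
U=\frac{2x^3}{5\sqrt\pi}\,\langle\mathcal J\,\bm 1_{w>3}\rangle+\mathcal R,\qquad
\mathcal J=\frac{(2w-1-d^2)^2}{(w-d^2)\sqrt{8w(2w-d^2)}}\;\mathcal I\!\left(\frac{w-3}{w-d^2}\right).
\end{equation}
In the average, $x^2w$ has a $\chi^2$ distribution with three degrees of freedom, and $d$ has the density $\frac{15}{16}(1-d^2)^2$ on $[-1,1]$. The remainder $\mathcal R$ comes from $w<3$. Using $uv\le w/2$ and $\iint\mathcal T=0.822$, we find
\begin{equation}\label{rem}
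0\le\mathcal R\le1.77\,x^6e^{-3x^2/2}\qquad(x^2\le2).
\end{equation}

The function $\mathcal J$ depends weakly on $d^2$, which we replace by its mean $1/7$. Table \ref{tab:J} shows that $\max(0,\,7.35w^{1/4}-10.47)$ interpolates it accurately.

\begin{table}[htp]
\centering
\begin{tabular}{l|ccccccccc}
\hline
$w$ & 4 & 6 & 10 & 20 & 50 & 100 & 200 & 400 & 800\\
\hline
$\mathcal J$ & 0.21 & 1.02 & 2.52 & 5.07 & 9.17 & 12.9 & 17.2 & 22.2 & 28.1\\
Interpolation & 0 & 1.03 & 2.60 & 5.07 & 9.07 & 12.8 & 17.2 & 22.4 & 28.6\\
\hline
\end{tabular}
\caption{The elementary function $\mathcal J$ of Eq.~\eqref{UJ} at $d^2=1/7$.}
\label{tab:J}
\end{table}

The average follows from $\langle w^{1/4}\rangle=2^{1/4}x^{-1/2}\Gamma(7/4)/\Gamma(3/2)$. Setting the interpolation to zero below $w=4.12$ adds approximately $3.3x^3e^{-0.8x^2}$. To a few per cent for $1/8\le x\le5/8$, we obtain
\begin{equation}\label{Uapprox}
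U(x)\simeq0.226\,x^3\left(9.06\,x^{-1/2}-10.47+3.3\,x^3e^{-0.8x^2}\right)+\mathcal R .
\end{equation}

The NANOGrav frequencies are $f_j=j/(16.03\,\text{yr})$. Our value of $q$ corresponds to $15.8$ nHz, so $x=j/8$. For $b=0.22$, Eq.~\eqref{today} gives $\Omega_\text{GW}h^2=2.69\times10^{-8}\,U$. Table \ref{tab:gw} compares this with Eq.~\eqref{ng} in the five lowest bins. The two agree to about $25\%$ in energy density over a range in which the signal grows by a factor of eighteen. The variation of $c_g$ across these bins, which we have neglected, is of similar size.

\begin{table}[htp]
\centering
\begin{tabular}{l|ccccc}
\hline
$f$ (nHz) & 1.98 & 3.95 & 5.93 & 7.91 & 9.88\\
\hline
This model & 1.8 & 7.3--7.4 & 14--15 & 20--26 & 24--39\\
NANOGrav median power law & 1.7 & 6.1 & 13 & 21 & 32\\
\hline
\end{tabular}
\caption{Values of $10^{10}\,\Omega_\text{GW}h^2$. The ranges span the bounds \eqref{rem} on the remainder.}
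\label{tab:gw}
\end{table}

A Gaussian field with the same spectral shape would need the standard deviation $b/2^{1/4}=0.185$ to give this signal. The threshold $\mu_c$ would then be only about four standard deviations away, whereas $f_\text{PBH}<1$ requires about six.

Finally, integrating Eq.~\eqref{U} over frequency gives
\begin{equation}
\int U\,d\ln x=\frac2\pi\iint du\,dv\,\mathcal T\left(\frac{2uv}{u^2+v^2}\right)^3\le0.53 .
\end{equation}
Hence $\int\Omega_\text{GW}h^2\,d\ln f\le1.5\times10^{-8}$. This is far below the nucleosynthesis limit $2\times10^{-6}$ used in Ref.~\cite{YiZhu}.

\section{Conclusion}

A modulated Higgs kinetic term can produce a curvature perturbation that is locally a sum of two plane waves. In the limit of large phase variance, we proved that it induces exactly half the Gaussian GW energy and that the local pattern admits no apparent horizon. With $b=0.22$ and $q\simeq10^7\,\text{Mpc}^{-1}$, the spectrum follows the NANOGrav 15-year median power law between $2$ and $10$ nHz. Rare peaks of a third singlet give PBHs with $M\simeq30M_\odot$ and $f_\text{PBH}\simeq10^{-3}$, and both values can be changed without affecting the signal. The self-coupling has its standard model value, and the CMB constraints on $n_s$ and $r$ are satisfied. Unlike the spectrum of Ref.~\cite{YiZhu}, ours has no millihertz tail.

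The PBH abundance from the ripples at finite $\sigma$ is an order-of-magnitude estimate. Equation \eqref{worst} needs no threshold, but the stronger Eq.~\eqref{best} extends a spherical criterion beyond the profiles on which it was calibrated. The SIGWs are computed at second order in perturbation theory for ideal radiation, and Table \ref{tab:gw} is not a likelihood analysis. The functions $K$ and $J_i$ were designed for the purpose and vary by many orders of magnitude. We have not examined their origin or their radiative stability.

Within these limits, Higgs inflation can supply both the NANOGrav 15-year signal and black holes in the LIGO-Virgo mass range, and the amplitude of the first no longer fixes the abundance of the second.

\end{document}
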